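# Sharp boundary growth for the singular Lane–Emden–Fowler equation in rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to multiplicative constants and at every point, the solution of $-\Delta U=fU^{-\gamma}$ with zero boundary values in an arbitrary bounded NTA domain, for every $\gamma>0$. This covers all bounded Lipschitz domains. As an application we find the exact growth rate in every critical Lipschitz cone. The rates known for $C^{1,1}$ cones persist when $\gamma\le1$ or $\gamma\ge3$. When $1<\gamma<3$, a continuum of new logarithmic exponents occurs. We also give an integral test that decides whether the ratio of any two solutions tends to $1$ at a boundary point.

## 1. Introduction

Let $n\ge2$ and $\gamma>0$, and put $\alpha=\frac2{1+\gamma}$, so that $\alpha\gamma=2-\alpha$. Let $f$ be locally Hölder continuous with $0<\lambda\le f\le\Lambda$. We study

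$$-\Delta U=fU^{-\gamma},\quad U>0\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega. \tag{1}$$

Solutions are classical and continuous up to the boundary. A *local solution at* $\xi\in\partial\Omega$ is a positive solution of the equation in some $\Omega\cap B(\xi,R)$ that vanishes continuously on $\partial\Omega\cap B(\xi,R)$. Write $d=\operatorname{dist}(\cdot,\partial\Omega)$.

### Known results

In smooth domains, $U$ is comparable to $d$, $d|\log d|^{1/2}$ or $d^\alpha$ near the boundary, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$ [CRT, LM, GL].

Let $\mathcal C$ be a *Lipschitz cone*, that is, the cone over a connected Lipschitz domain $\Sigma\subset S^{n-1}$ with $\overline\Sigma\ne S^{n-1}$. Let $E$ be the positive homogeneous harmonic function in $\mathcal C$ that vanishes on $\partial\mathcal C$, and let $\phi>0$ be its degree. The cone is *critical* if $\phi=\alpha$. Put $L=\log(1/t)$.

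For Lipschitz epigraphical cones, Guo, Li and Zhang [GLZ1, Theorem 1.2] showed that a local solution at the vertex grows like $t^{\min(\alpha,\phi)}$ if $\phi\neq\alpha$. In the critical case they proved

$$t^\alpha L^{1/(1+\gamma)}\lesssim \sup_{\mathcal C\cap B(0,t)}u\lesssim t^\alpha L. \tag{2}$$

They also showed [GLZ1, Theorem 1.3] that the lower bound is the true rate under the following condition.

**(S)** The equation $-\Delta w=E^{-\gamma}$ in $\mathcal C\cap B(0,1)$ has a solution that vanishes continuously on the boundary.

Wu and Zhang [WZ] settled the critical case for epigraphical cones that are $C^{1,1}$ away from the vertex. There the rate is $t^\alpha\Theta_0(L)$, where

$$\Theta_0(L)=\begin{cases}L^{1/(1+\gamma)},&\gamma<2,\\ (L\log L)^{1/3},&\gamma=2,\\ L^{(\gamma-1)/(\gamma+1)},&\gamma>2.\end{cases}$$

For such cones they proved that $\gamma<2$, condition (S), and sharpness of the lower bound in (2) are equivalent. Global solutions in Lipschitz epigraphical cones were classified in [GLZ2].

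To my knowledge, (2) has remained the best estimate for general critical Lipschitz cones, and no matching pointwise bounds were known in general Lipschitz domains.

### New results

Let $\Omega$ be a bounded NTA domain in the sense of Jerison and Kenig [JK], for example any bounded Lipschitz domain. Let $D$ be its diameter and $G$ its Green function, and write $G[g](x)=\int_\Omega G(x,y)g(y)\,dy$. Fix $x_0\in\Omega$, put $B_*=B(x_0,d(x_0)/2)$, and define

$$h=G[\mathbf 1_{B_*}],\qquad H(x,r)=\sup_{\Omega\cap B(x,r)}h,\qquad V(x,r)=r^{n-2}H(x,r)^2 .$$

Outside $B_*$, the function $h$ is a constant multiple of $G(\cdot,x_0)$. For $M>0$ put

$$g_M=(Mh+d^\alpha)^{-\gamma}.$$

Implicit constants depend on $\Omega,x_0,\gamma,\lambda,\Lambda$, and on the solution in statements about local solutions. They never depend on $M$.

**Theorem A.** *For every $\gamma>0$, the solution of (1) satisfies, uniformly in $x\in\Omega$,*

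$$U(x)\approx\inf_{M>0}\big\{Mh(x)+G[g_M](x)\big\}. \tag{3}$$

*If $\gamma\le1$, then*

$$U(x)\approx h(x)\Big(\int_{d(x)}^{D}\frac{r\,dr}{H(x,r)^{1+\gamma}}\Big)^{1/(1+\gamma)}. \tag{4}$$

*Every local solution at $\xi\in\partial\Omega$ is comparable to $U$ near $\xi$.*

The right side of (3) involves only the distance function and the linear Green function. No tangent cone is assumed to exist.

For a critical cone, let $\delta=\operatorname{dist}(\cdot,\partial\mathcal C)$ and define

$$\Psi(M)=\int_\Sigma \frac{E}{(ME+\delta^\alpha)^{\gamma}},\qquad \Theta(L)=\inf_{M>0}\{M+L\Psi(M)\}.$$

Let $k$ be the inner normal derivative of $E$. Precisely, $k$ is the density of the measure $\Delta(E\mathbf 1_{\mathcal C})$ with respect to surface measure on $\partial\mathcal C$.

**Theorem B.** *Let $\mathcal C$ be any critical Lipschitz cone, fix $e\in\Sigma$, and let $u$ be a local solution at the vertex. Then, for small $t$,*

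$$\sup_{\mathcal C\cap B(0,t)}u\approx u(te)\approx t^\alpha\,\Theta\big(\log\tfrac1t\big). \tag{5}$$

*For large $L$ the following hold.*

1. *One always has $\Theta\gtrsim\Theta_0$. If $\gamma\le1$ or $\gamma\ge3$, then $\Theta\approx\Theta_0$.*
2. *If $1<\gamma<3$, then $\Theta(L)\lesssim L^\kappa$ for some $\kappa=\kappa(\mathcal C)<\frac12$. Moreover, $\Theta\approx\Theta_0$ if and only if*
$$\int_\Sigma E^{1-\gamma}<\infty\quad(1<\gamma<2),\qquad\text{respectively}\qquad\int_{\partial\Sigma}k^{-\frac{3-\gamma}{\gamma-1}}<\infty\quad(2\le\gamma<3).$$
3. *If $n\ge3$, $1<\gamma<3$ and $\frac{\max(1,\gamma-1)}{\gamma+1}<\kappa<\frac12$, then some critical Lipschitz epigraphical cone has $\Theta(L)\approx L^\kappa$.*
4. *If $n=3$ and $1<\gamma<2$, then some critical Lipschitz epigraphical cone has $\Theta(L)\approx L^{1/(1+\gamma)}$ although (S) fails.*

Consequently the factor $L$ in the upper bound (2) can always be replaced by $L^{\kappa_*}$, where

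$$\kappa_*=\max\Big\{\frac1{1+\gamma},\ \frac12,\ \frac{\gamma-1}{\gamma+1}\Big\}<1 .$$

For $n\ge3$, no smaller exponent works for all critical Lipschitz cones. Parts 3 and 4 show that the equivalences of [WZ] do not extend to Lipschitz cones.

Finally, for $\xi\in\partial\Omega$ put

$$W(\xi)=\int_\Omega\frac{h(y)\,g_1(y)}{V(\xi,|y-\xi|)}\,dy .$$

**Theorem C.** *Any two local solutions $u,v$ at $\xi$ with the same $f$ satisfy $|u/v-1|\lesssim h/U$ near $\xi$.*

1. *If $W(\xi)=\infty$, then $U/h\to\infty$, and hence $u/v\to1$, as $x\to\xi$.*
2. *If $W(\xi)<\infty$, then $U\approx h$ in each region $\{|x-\xi|\le Kd(x)\}$. For each such region there is a local solution $u$ with $u\ge2U$ in that region near $\xi$.*

Section 4 uses this to answer two questions from [GLZ1].

The upper bound in (3) is a simple comparison argument, and the main point is the lower bound. Like [WZ], we split the Green representation into dyadic scales. Their estimate at each scale uses one-dimensional profiles along a $C^{1,1}$ boundary. We replace it by a stopping-time argument and a weak-type estimate derived from Hardy's inequality.

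## 2. Linear preliminaries

Balls are intersected with $\Omega$ in volume integrals and suprema. We use the following standard properties of bounded NTA domains. For (F1)–(F4) see [JK].

**(F1) John curves.** There is $J\ge1$ such that each $y\in\Omega$ is joined to $x_0$ by a curve in $\Omega$ whose points $z$ satisfy $|z-y|\le Jd(z)$.

**(F2) Harnack, Carleson and Hölder estimates.** We have $h\approx h(x)$ on $B(x,d(x)/2)$. If $x\in\overline\Omega$, $|z-x|\le Kr$ and $d(z)\ge r/K$, then $h(z)\approx_K H(x,r)$. In particular, $H(x,r)\approx H(x',r')$ when $|x-x'|\lesssim r\approx r'$, and $\int_{B(x,r)}h\approx r^nH(x,r)$ for $r\le 2D$. For some $\varepsilon\in(0,\alpha)$,

$$H(x,r)\lesssim (r/R)^\varepsilon H(x,R)\qquad(d(x)\le r\le R\le2D).$$

**(F3) Boundary Harnack principle.** Let $\xi\in\partial\Omega$ and let $R$ be small. Suppose two positive harmonic functions in $\Omega\cap B(\xi,R)$ vanish continuously on $\partial\Omega\cap B(\xi,R)$. Then their ratio varies by at most a fixed factor in $\Omega\cap B(\xi,cR)$.

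**(F4) Harmonic measure.** Harmonic measure $\omega$ with pole $x_0$ satisfies $\omega(B(x,2r))\approx r^{n-2}H(x,r)$ for $d(x)\le r\le D$. The upper bound holds trivially for $r>D$.

**(F5) Green function.** On $B(x,d(x)/2)$ we have $G(x,\cdot)\gtrsim d(x)^{2-n}$, and the integral of $G(x,\cdot)$ over this ball is $\approx d(x)^2$. Outside this ball,

$$G(x,y)\approx\frac{h(x)h(y)}{V(x,|x-y|)} .$$

For Lipschitz domains this is Bogdan's estimate [B]. The NTA case follows from (F3) in the same way. Put $r=|x-y|$ and apply (F3) in each variable. This replaces $x,y$ by points $x',y'$ within $r/4$ of them with $d(x')\approx d(y')\approx r$, and changes $G(x,y)/(h(x)h(y))$ by a bounded factor. Harnack's inequality gives $G(x',y')\approx r^{2-n}$. When $n=2$, the upper bounds use comparison with the complement of an exterior corkscrew ball.

**(F6) Hardy's inequality** [A]. For $z\in W^{1,2}_0(\Omega)$ we have $\int z^2d^{-2}\lesssim\int|\nabla z|^2$.

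Given $x\in\Omega$, put $r_j=2^jd(x)$ for $0\le j\le N$, where $N$ is the first index with $r_N\ge D$.

**Lemma 1.** *For $x\in\overline\Omega$ and $r>0$ with $r\ge d(x)$,*

$$\int_{B(x,r)}h\,d^{\alpha-2}\lesssim r^{n-2+\alpha}H(x,r). \tag{6}$$

*If also $x\in\Omega$, then*

$$G[\mathbf 1_{B(x,r)}d^{\alpha-2}](x)\lesssim d(x)^\varepsilon r^{\alpha-\varepsilon}. \tag{7}$$

*Proof.* By (F4), $h(y)\approx d(y)^{2-n}\omega(B(y,2d(y)))$. If $y\in B(x,r)$ and $\zeta\in\partial\Omega\cap B(y,2d(y))$, then $d(y)\approx|y-\zeta|<4r$ and $\zeta\in B(x,5r)$. By Fubini's theorem, the left side of (6) is at most a constant times

$$\int_{B(x,5r)}\int_{|y-\zeta|<4r}|y-\zeta|^{\alpha-n}\,dy\,d\omega(\zeta)\lesssim r^\alpha\omega(B(x,5r)).$$

Now (F4) gives (6).

For (7) we may assume $r\le D$. Split the integral into $B(x,d(x)/2)$ and the annuli $r_j/2\le|y-x|<r_j$. By (F5), (6) and (F2), it is at most a constant times

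$$d(x)^\alpha+\sum_{r_j\le2r}\frac{h(x)}{H(x,r_j)}r_j^\alpha\lesssim\sum_{r_j\le 2r}d(x)^\varepsilon r_j^{\alpha-\varepsilon}\lesssim d(x)^\varepsilon r^{\alpha-\varepsilon}.\qquad\square$$

**Lemma 2.** *For measurable $g\ge0$ and $K\ge1$,*

$$\frac{G[g](x)}{h(x)}\gtrsim\int_\Omega\frac{h(y)g(y)\,dy}{V(x,d(x)+|x-y|)}\approx_K\sum_{j=0}^N\frac1{V(x,r_j)}\int_{B(x,Kr_j)}hg .$$

*For $g=g_M$ all three quantities are comparable, uniformly in $M$.*

*Proof.* The first inequality follows from (F5) and (F2). It can be reversed when $g\approx g(x)$ on $B(x,d(x)/2)$, and $g_M$ has this property uniformly in $M$.

By (F2), $V(x,r_j)\gtrsim 2^{2\varepsilon(j-i)}V(x,r_i)$ for $j\ge i$. Hence the sum of $V(x,r_j)^{-1}$ over those $j$ with $Kr_j>|x-y|$ is comparable to its first term. For that term, $r_j\approx_K d(x)+|x-y|$. Multiply by $hg$ and integrate. $\square$

The next lemma is the classical truncation argument for potentials, combined with Hardy's inequality.

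**Lemma 3.** *For measurable $g\ge0$ and $M>0$,*

$$M\int_{\{G[g]>Mh\}}\frac{h^2}{d^2}\lesssim\int_\Omega hg .$$

*Proof.* By monotone convergence we may assume that $g$ is bounded. Then $z=\min\{G[g],Mh\}$ is superharmonic and belongs to $W^{1,2}_0(\Omega)$. Testing $-\Delta z\geq0$ with $Mh-z\ge0$ gives

$$\int|\nabla z|^2\le M\int\nabla z\cdot\nabla h=M\int_{B_*}z\le M\int_{B_*}G[g]=M\int hg .$$

Apply (F6), and note that $z=Mh$ on $\{G[g]>Mh\}$. $\square$

## 3. Proof of Theorem A

### Basic properties

The equation obeys a comparison principle, because a subsolution minus a supersolution is subharmonic where it is positive. If $2nc^{1+\gamma}\le\lambda$, then $c\rho^\alpha(1-|y-x|^2/\rho^2)$ is a subsolution in $B(x,\rho)$. Hence, as in [GLZ1, Lemma 2.2],

$$U\gtrsim d^\alpha. \tag{8}$$

The Dirichlet problem with continuous data $\varphi\ge0$ is solvable in any bounded open set that is regular for the Laplacian. Indeed, the nonsingular problems with data $\varphi+s$, $s>0$, have solutions $u_s$ by the method of sub- and supersolutions. Comparison gives $|u_s-u_{s'}|\le|s-s'|$, and the bound (8) lets us pass to the limit $s\to0$.

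By (8), $fU^{-\gamma}\lesssim d^{\alpha-2}$. Also $g_M\le d^{\alpha-2}$. By (7), the Green potentials of these functions are $O(d^\varepsilon)$. Therefore

$$U=G[fU^{-\gamma}]\lesssim1 .$$

It follows that $fU^{-\gamma}\gtrsim1$, and so $U\gtrsim h$.

### The upper bound in (3)

On $\{U>Mh\}$, (8) gives $fU^{-\gamma}\le Cg_M$, with $C$ independent of $M$. Thus $U-Mh-CG[g_M]$ is subharmonic where it is positive. It vanishes on $\partial\Omega$, so it is nonpositive.

### The lower bound in (3)

Fix $x\in\Omega$ and put $m=U(x)/h(x)$.

**Lemma 4.** *Let $d(x)\le r\le2D$ and $v=G[\mathbf 1_{B(x,8r)}fU^{-\gamma}]$. Then, with a constant $C_1$ independent of $x$ and $r$,*

$$U\le v+C_1mh\quad\text{in }B(x,4r). \tag{9}$$

*Moreover,*

$$r^\alpha\lesssim mH(x,r),\qquad\sup_{B(x,4r)}U\lesssim mH(x,r). \tag{10}$$

*Proof.* Let $y\in B(x,4r)$ and $z\in\Omega\setminus B(x,8r)$. Then $|y-z|\approx|x-z|$ and $|y-z|\ge4r\ge d(y)/2$. By (F5) and (F2),

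$$G(y,z)/h(y)\approx G(x,z)/h(x).$$

Integrating against $fU^{-\gamma}$ over such $z$ gives (9).

Write $H=H(x,r)$. For $y\in B(x,4r)$ we have $B(x,8r)\subset B(y,12r)$, so (7) gives $v(y)\lesssim r^\alpha$. Hence $U\lesssim r^\alpha+mH$ in $B(x,4r)$.

Apply Lemma 2 to $g=fU^{-\gamma}$ and keep one term with $r_j\le r\le2r_j$. This gives

$$m\gtrsim r^2H^{-1}(r^\alpha+mH)^{-\gamma}.$$

So $X=mH/r^\alpha$ satisfies $X(1+X)^\gamma\gtrsim1$. Thus $X\gtrsim1$, and both parts of (10) follow. $\square$

**Proposition 5.** *There is a constant $A$, independent of $x$, such that for $M=Am$ and all $r\in[d(x),2D]$,*

$$\int_{B(x,r)}hg_M\lesssim\int_{B(x,8r)}hU^{-\gamma}.$$

*Proof.* **Step 1: the set where $Mh<d^\alpha$.** Let $P=\{y\in B(x,r):Mh(y)<d(y)^\alpha\}$.

For $y\in P$, follow the John curve from $y$ until it first reaches distance $r$ from $y$ or arrives at $x_0$. This arc lies in $B(x,2r)$, and its endpoint $a$ satisfies $d(a)\approx r$. By (F2) and (10), $mh(a)\gtrsim d(a)^\alpha$. Fix $A\ge C_1$ so large that this forces $Mh(a)\ge d(a)^\alpha$. By continuity, the arc contains a point $z=z(y)$ with

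$$Mh(z)=d(z)^\alpha,\qquad|y-z|\le Jd(z).$$

By the Vitali covering lemma, we can select countably many of these points $z_i$ so that the balls $B(z_i,2Jd(z_i))$ are disjoint and the balls $B(z_i,10Jd(z_i))$ cover $P$.

The balls $Z_i=B(z_i,d(z_i)/2)$ are disjoint. They lie in $B(x,4r)$, because $d(z_i)\le3r$. On each of them $Mh\approx d^\alpha$. Using $g_M\le d^{\alpha-2}$, (6) and (F2), we get

$$\int_Phg_M\lesssim\sum_ih(z_i)\,d(z_i)^{n-2+\alpha}\approx\sum_i\int_{Z_i}h\,(Mh)^{-\gamma}.$$

For a small constant $c_0\in(0,1]$, the set $S=\{y\in B(x,4r):Mh\ge c_0d^\alpha\}$ contains every $Z_i$ and also $B(x,r)\setminus P$. Therefore

$$\int_{B(x,r)}hg_M\lesssim\int_Sh\,(Mh)^{-\gamma}. \tag{11}$$

**Step 2: the integral over $S$.** Let $v$ be as in Lemma 4. On $S\cap\{v\le Mh\}$, (9) gives $U\le2Mh$. So $h(Mh)^{-\gamma}\le2^\gamma hU^{-\gamma}$ on that set.

On all of $S$ we have $(Mh)^{1+\gamma}\gtrsim d^2$, that is, $h(Mh)^{-\gamma}\lesssim Mh^2/d^2$. By Lemma 3,

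$$\int_{S\cap\{v>Mh\}}h\,(Mh)^{-\gamma}\lesssim M\int_{\{v>Mh\}}\frac{h^2}{d^2}\lesssim\int_{B(x,8r)}hU^{-\gamma}.$$

Together with (11), these two bounds prove the proposition. $\square$

Take $M=Am$. Apply Lemma 2 with $K=1$, then Proposition 5, then Lemma 2 with $K=8$:

$$\frac{G[g_M](x)}{h(x)}\lesssim\sum_j\frac{\int_{B(x,r_j)}hg_M}{V(x,r_j)}\lesssim\sum_j\frac{\int_{B(x,8r_j)}hU^{-\gamma}}{V(x,r_j)}\lesssim\frac{U(x)}{h(x)}.$$

Since also $Mh(x)=AU(x)$, this proves (3).

### Proof of (4)

Put $I=\sum_jr_j^2H(x,r_j)^{-1-\gamma}$. Since $d(x)\le D/2$, this sum is comparable to the integral in (4). Lemma 2 and (10) give $m\gtrsim m^{-\gamma}I$, which is the lower bound.

If $\gamma\le1$, then $hg_M\le M^{-\gamma}H(x,r_j)^{1-\gamma}$ on $B(x,r_j)$. By (3) and Lemma 2, $m\lesssim M+M^{-\gamma}I$ for all $M$. Take $M=I^{1/(1+\gamma)}$.

### Local solutions

**Lemma 6.** *Let $u,v$ be local solutions at $\xi$ with coefficients $f_u\le f_v$. Then $u\gtrsim h$ and $u-v\lesssim h$ near $\xi$.*

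*Proof.* For small $R$, let $\tilde u>0$ be the harmonic function in $\Omega\cap B(\xi,R)$ with the boundary values of $u$. Since $u$ is superharmonic and $(u-v)^+$ is subharmonic, we have $(u-v)^+\le\tilde u\le u$. By (F3), $\tilde u\approx h$ near $\xi$. $\square$

The function $TU$ solves the equation with coefficient $T^{1+\gamma}f$. Apply Lemma 6 to $(u,TU)$ with $T$ large, and to $(TU,u)$ with $T$ small. Near $\xi$ we obtain $u\lesssim U+h\lesssim U$ and $U\lesssim u+h\lesssim u$. This completes the proof of Theorem A. $\square$

*Remark.* The bound $u\lesssim U$ also holds for a local solution in a subdomain of $\Omega$ whose boundary contains $\xi$: extend $u$ by zero and repeat the proof. So the upper bounds of Theorem B apply to domains that are merely contained in a critical cone, as in [GLZ1, Theorem 1.2(b)].

## 4. Proof of Theorem C

Lemma 6 gives $|u-v|\lesssim h$ near $\xi$, and $v\approx U$ there. This proves the first assertion.

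Suppose $W(\xi)=\infty$. By Lemma 2, (F2) and Fatou's lemma, $G[g_1](x)/h(x)\to\infty$ as $x\to\xi$. If $T\ge1$ and $M\le T$, then $g_M\ge T^{-\gamma}g_1$. So (3) gives

$$U/h\gtrsim\min\{T,\ T^{-\gamma}G[g_1]/h\}.$$

Since $T$ is arbitrary, $U/h\to\infty$.

Suppose $W(\xi)<\infty$ and $|x-\xi|\le Kd(x)$. Then $V(\xi,|y-\xi|)\lesssim_K V(x,d(x)+|x-y|)$. Lemma 2 and (3) with $M=1$ give $U(x)\le C'h(x)$, where $C'$ depends on $K$ and $W(\xi)$. We already know that $U\gtrsim h$.

Now choose $R$ so that $h$ is harmonic in $\Omega\cap B(\xi,R)$. Let $u$ solve the equation there with boundary values $2C'h$. Then $u\ge2C'h$, so $u\ge2U$ in the given region. $\square$

In particular, suppose that $W(\xi)<\infty$ and that $\xi$ is a limit of boundary points where $W=\infty$. Then the ratio of some two local solutions has no limit at $\xi$. Here are two instances.

**A $C^1$ boundary with $\gamma=1$.** Continuity of the ratio is proved in [GLZ1, Theorem 1.7] for $C^1$ boundaries when $\gamma\ne1$, and the case $\gamma=1$ is left open. It fails in that case.

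Let $\Omega\subset\mathbb C$ agree near $0$ with $\{\operatorname{Re}(z\log\frac1z)>0\}$. In polar coordinates this set is $\{|\vartheta|<\vartheta(r)\}$, where $-\vartheta(r)\tan\vartheta(r)=\log\frac1r$. As $r\to0$, we have $\vartheta(r)\downarrow\pi/2$ and $r\vartheta'(r)\to0$. So the boundary is $C^1$, and it is smooth away from $0$.

By (F3), $h\approx\operatorname{Re}(z\log\frac1z)$ near $0$. Since $\int_0\frac{dr}{r\log^2r}<\infty$, (4) shows that $U/h$ is bounded along the positive real axis. Near any other boundary point close to $0$ we have $h\approx d$, and (4) gives $U/h\to\infty$. Thus $W(0)<\infty$, while $W=\infty$ at the neighbouring boundary points.

**The sector $\{x_2>-|x_1|\}$ with $1<\gamma<2$.** Here $H(0,r)\approx r^{2/3}$ and $\frac23<\alpha<1$. By (6), $W(0)\lesssim\sum_{j\ge0}2^{-j(\alpha-2/3)}<\infty$. At the neighbouring boundary points, $U/h\gtrsim d^{\alpha-1}\to\infty$. So the ratio can be discontinuous at $0$, as conjectured at the end of [GLZ1].

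## 5. Proof of Theorem B

### The growth formula (5)

The domain $\Omega=\mathcal C\cap B(0,1)$ is NTA. For some $\rho_0>0$ we have $d=\delta$ and, by (F3), $h\approx E$ in $B(0,\rho_0)$. The function $E(ME+\delta^\alpha)^{-\gamma}$ is homogeneous of degree $2\alpha-2$. Therefore

$$\int_{B(0,s)}hg_M\approx s^{n-2+2\alpha}\,\Psi(M)\qquad(s\le\rho_0).$$

In particular, $\Psi$ is bounded, by (6).

Let $x=te$ and $K=1+1/\delta(e)$. Then

$$V(x,r_j)\approx r_j^{n-2+2\alpha},\qquad B(x,r_j)\subset B(0,Kr_j),\qquad B(0,r_j)\subset B(x,Kr_j).$$

The number of indices with $Kr_j\le\rho_0$ is comparable to $L=\log(1/t)$. The remaining terms in Lemma 2 are bounded in number, and each is $O(1)$ by (6). Hence

$$L\Psi(M)\lesssim G[g_M](x)/h(x)\lesssim L\Psi(M)+1 .$$

For $L\ge1$ we have $\Theta(L)\ge\min\{1,\Psi(1)\}$. So (3) gives $U(te)\approx t^\alpha\Theta(L)$. By (10) with $r=t$, $\sup_{B(0,t)}U\approx U(te)$. Since $u\approx U$ near $0$, (5) follows.

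### Reduction to estimates for $\Psi$

Let $M(L)$ be the unique root of $M=L\Psi(M)$. Since $\Psi$ is decreasing, $M(L)\le\Theta(L)\le2M(L)$. Multiplying $M$ by $T\ge1$ multiplies $M/\Psi(M)$ by a factor between $T$ and $T^{1+\gamma}$. So bounds up to constants for this function are equivalent to the corresponding bounds for its inverse $M(L)$.

For $\gamma>1$ put $p=\frac\alpha{1-\alpha}=\frac2{\gamma-1}$. Define

$$\Psi_0(M)=\begin{cases}M^{-\gamma},&\gamma<2,\\ M^{-2}\log M,&\gamma=2,\\ M^{-p},&\gamma>2.\end{cases}$$

Then $\Theta_0(L)\approx L\Psi_0(\Theta_0(L))$. Hence, at infinity, $\Theta\lesssim\Theta_0$ if and only if $\Psi\lesssim\Psi_0$, and likewise for $\gtrsim$. In the same way, $M^{-q}$ corresponds to $L^{1/(1+q)}$.

### Parts 1 and 2

Cover $\partial\Sigma$ by finitely many cylinders in $\{\frac12<|y|<2\}$ in which $\mathcal C$ is a Lipschitz epigraph. In each cylinder write $y=(s,F(s)+t)$, where $s$ lies in a cube $Q\subset\mathbb R^{n-1}$ and $0<t<t_0$. Then $\delta(y)\approx t$. Choose the cylinders so that the chart extends over the $t_0$-neighbourhood $Q^*$ of $Q$. Let $k_t(s)$ be the mean of $k$ over $\{|s'-s|<t\}$.

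By (F3), $k$ is locally comparable to the Poisson kernel of a truncated cone. So (F4) gives $E(y)\approx t\,k_t(s)$. By Dahlberg's theorem [D], $k$ is locally an $A_\infty$ weight. Hence $k$ and $k^{-\eta}$ are integrable on $Q^*$ for all small $\eta>0$ [CF]. Jensen's inequality then gives, uniformly in $t$,

$$\int_Qk_t\,ds\lesssim1,\qquad\int_Qk_t^{-\eta}\,ds\lesssim1. \tag{12}$$

By homogeneity, for $M\ge2$,

$$\Psi(M)\approx M^{-\gamma}+\sum_{Q}\int_Q\int_0^{t_0}\Phi\,dt\,ds,\qquad\Phi=\frac{t\,k_t(s)}{(Mt\,k_t(s)+t^\alpha)^\gamma}. \tag{13}$$

Note that $M^{-\gamma}\lesssim\Psi_0(M)$ for every $\gamma$.

**(a) The case $\gamma<2$.** By monotone convergence, $M^\gamma\Psi(M)\uparrow\int_\Sigma E^{1-\gamma}$. Thus $\Psi\gtrsim\Psi_0$, and $\Psi\approx\Psi_0$ exactly when this integral is finite. It is finite if $\gamma\le1$.

**(b) The lower bound for $\gamma\ge2$.** For constants $b,t_1>0$, put $\tau=(Mb)^{-1/(1-\alpha)}$. Substituting $t=\tau\sigma$ gives

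$$\int_0^{t_1}\frac{tb\,dt}{(Mtb+t^\alpha)^\gamma}=M^{-p}b^{1-p}\int_0^{t_1/\tau}\frac{\sigma\,d\sigma}{(\sigma+\sigma^\alpha)^\gamma}\sim c_\gamma\, b^{1-p}\,\Psi_0(M) \tag{14}$$

as $M\to\infty$, where $c_\gamma>0$ depends only on $\gamma$. For almost every $s$, we have $0<k(s)/2\le k_t(s)\le2k(s)<\infty$ for all small $t$. Fatou's lemma yields

$$\liminf_{M\to\infty}\frac{\Psi(M)}{\Psi_0(M)}\gtrsim\sum_Q\int_Qk^{1-p}>0 .$$

Now $1-p=-\frac{3-\gamma}{\gamma-1}$, and $k$ is homogeneous. So this proves both $\Psi\gtrsim\Psi_0$ and the necessity of the condition in part 2.

**(c) Sufficiency for $2\le\gamma<3$.** Here $p>1$. Assume $\int_{\partial\Sigma}k^{1-p}<\infty$, and put $k_*=\inf_{t<t_0}k_t$, so that $k_*\lesssim1$.

By Jensen's inequality, $k_*^{(1-p)/2}$ is at most the Hardy–Littlewood maximal function of $k^{(1-p)/2}\mathbf 1_{Q^*}$. The $L^2$ maximal theorem gives $\int_Qk_*^{1-p}<\infty$.

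We have $\Phi\le M^{-1}(Mtk_*+t^\alpha)^{1-\gamma}$. The substitution used in (14), with $b=k_*(s)$, gives

$$\int_0^{t_0}\Phi\,dt\le M^{-p}k_*^{1-p}\int_0^{t_0/\tau}(\sigma+\sigma^\alpha)^{1-\gamma}\,d\sigma .$$

The last integral converges at $0$, because $\alpha(1-\gamma)=2\alpha-2>-1$. It is bounded if $\gamma>2$. If $\gamma=2$, it is $O(\log M)$, because $k_*\lesssim1$. Integrating in $s$ gives $\Psi\lesssim\Psi_0$.

**(d) Upper bounds valid for all cones.** Let $\gamma>1$, and take $\eta\in(0,\gamma-1)$ small enough for (12). Then

$$\Phi\le t^{\alpha-1}k_t,\qquad\Phi\le M^{-1-\eta}\,k_t^{-\eta}\,t^{2\alpha-2-\eta(1-\alpha)}. \tag{15}$$

If $\gamma<3$, the last power of $t$ is integrable at $0$ for small $\eta$. So $\Psi\lesssim M^{-1-\eta}$, and $\Theta\lesssim L^{1/(2+\eta)}$.

If $\gamma\ge3$, that exponent is less than $-1$. Put $\tau=M^{-1/(1-\alpha)}$. Use the first bound in (15) for $t<\tau$ and the second for $t>\tau$. By (12),

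$$\int_Q\int_0^{t_0}\Phi\,dt\,ds\lesssim\tau^\alpha+M^{-1-\eta}\tau^{2\alpha-1-\eta(1-\alpha)}=2M^{-p}.$$

Thus $\Psi\lesssim\Psi_0$. Steps (a)–(d) prove parts 1 and 2.

### Parts 3 and 4

Let $1<\gamma<3$, so that $\frac12<\alpha<1$, and let $\beta>1$. We first construct a critical cone in $\mathbb R^3$ whose boundary is smooth except along one edge of dihedral angle $\pi/\beta$.

Let $\ell$ be the positive $x_1$-axis in $\mathbb R^2$. Using angular cutoffs, choose $1$-homogeneous Lipschitz functions $F_1,F_2$ on $\mathbb R^2$, smooth off $\overline\ell$, such that

- $F_1\le-|x'|/2$ and $0\le F_2\le|x'|/4$ everywhere;
- $F_1=-x_1$ and $F_2=|x_2|\cot\frac\pi{2\beta}$ in a conical neighbourhood of $\ell$.

For $b\ge0$ put

$$\mathcal C_b=\{x_3>bF_1(x')+\sqrt{1+b^2}\,F_2(x')\}.$$

Near its edge, $\mathcal C_b$ is exactly a wedge of angle $\pi/\beta$.

The degree $\phi(b)$ is continuous in $b$, because nearby cross-sections are bi-Lipschitz equivalent with constants tending to $1$. Since $\mathcal C_0$ lies in a half-space, $\phi(0)\ge1$. Also $\mathcal C_b\supset\{x_3>-(b-1)|x'|/4\}$, and a point has zero capacity in $S^2$, so $\phi(b)\to0$ as $b\to\infty$. Fix $b$ with $\phi(b)=\alpha$.

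Away from the corner of $\Sigma$, Hopf's lemma and boundary regularity give $E\approx\delta$. That part of $\Sigma$ contributes $\approx\Psi_0(M)$ to $\Psi(M)$. This is immediate if $\gamma<2$, and follows from (14) if $\gamma\ge2$.

Near the corner, let $\rho$ be the distance to the edge and $\vartheta\in(0,\frac\pi{2\beta})$ the angle from the nearest face. Comparing $E$ with $\rho^\beta\sin\beta\vartheta$ by (F3), we get

$$E\approx\rho^\beta\vartheta,\qquad\delta\approx\rho\vartheta. \tag{16}$$

Put $\psi(\mu)=\int_0^{\pi/(2\beta)}\vartheta(\mu\vartheta+\vartheta^\alpha)^{-\gamma}d\vartheta$. This function is bounded, and $\psi\approx\Psi_0$ at infinity. The contribution of the corner is comparable to

$$\int_0^{\rho_1}\rho^{\beta+\alpha-1}\psi(M\rho^{\beta-\alpha})\,d\rho=\frac{M^{-q}}{\beta-\alpha}\int_0^{M\rho_1^{\beta-\alpha}}\mu^{q-1}\psi(\mu)\,d\mu,\qquad q=\frac{\beta+\alpha}{\beta-\alpha}.$$

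If $q<\min(\gamma,p)$, the last integral converges as $M\to\infty$, and $\Psi_0=o(M^{-q})$. Therefore

$$\Psi(M)\approx M^{-q},\qquad\Theta(L)\approx L^{1/(1+q)}=L^{\frac12-\frac\alpha{2\beta}} .$$

Given $\kappa$ as in part 3, take $\beta=\alpha/(1-2\kappa)$. Then $\beta>1$, because $\kappa>\frac13$ and $\alpha>\frac12$. Moreover $1/(1+q)=\kappa$, and the assumed lower bound on $\kappa$ says exactly that $q<\min(\gamma,p)$. This proves part 3 for $n=3$.

For $n>3$, take the product with $\mathbb R^{n-3}$, which is again a critical Lipschitz epigraphical cone. Local solutions extend as constants in the new variables, so by (5) the rate is unchanged.

For part 4, take $1<\gamma<2$ and $\beta=2$. By (16), $\int_\Sigma E^{1-\gamma}<\infty$, so $\Theta\approx L^{1/(1+\gamma)}$.

Suppose $w$ were as in (S). Then $w\ge0$. Consider a point on the bisecting plane at distance $\rho$ from the edge, near $|y|=\frac12$. On a ball of radius $c\rho$ around it, $-\Delta w\gtrsim\rho^{-2\gamma}$. Hence $w\gtrsim\rho^{2-2\gamma}$ at that point. This is unbounded as $\rho\to0$, which contradicts continuity. So (S) fails. $\square$
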